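# A short proof of the uniform boundary estimates for higher-order periodic elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the three main theorems of Niu and Xu: the uniform boundary $C^{m-1,\lambda}$, $C^{m-1,1}$ and $W^{m,p}$ estimates for periodic elliptic systems of order $2m$, with no symmetry assumption. All three follow from one inequality, proved with one oscillating test function and a telescoping sum. We also show that the non-symmetric convergence rate on which the original proof rests is false as stated.

## 1. Results and background

Functions take values in $\mathbb R^n$, and $\nabla^m u=(D^\alpha u)_{|\alpha|=m}$. Let $A(y)$ be a real, measurable, $\mathbb Z^d$-periodic matrix acting on such arrays, with
$$A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|.$$
Let $\mathcal L_\varepsilon$ be the operator of order $2m$ with bilinear form
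$$a_\varepsilon(u,\varphi)=\int A(x/\varepsilon)\nabla^m u\cdot\nabla^m\varphi .$$
We write $\|g\|_{\underline L^p(E)}=|E|^{-1/p}\|g\|_{L^p(E)}$ and extend $H_0^m$ functions by zero. Constants may always depend on $d,n,m,\mu$, but never on $\varepsilon$.

Let $\psi\in C^1(\mathbb R^{d-1})$ satisfy $\psi(0)=0$ and $|\nabla\psi|\le M$. Let $\tau$ be a modulus of continuity of $\nabla\psi$, with $\tau(0+)=0$. Put
$$D_r=\{|x'|<r,\ \psi(x')<x_d<\psi(x')+r\},\qquad \Delta_r=\{(x',\psi(x')):|x'|<r\}.$$
In Theorems A and B, $u\in H^m(D_1)$ has traces $D^\alpha u=D^\alpha G$ on $\Delta_1$ for $|\alpha|\le m-1$.

**Theorem A** ([NX, Theorem 1.1]). *Let $\mathcal L_\varepsilon u=F$ in $D_1$. Let $p>\max\{\frac d{m+1},\frac{2d}{d+2m-2},1\}$ and $0<\lambda<\min\{m+1-\frac dp,1\}$. For $\varepsilon\le r<1$,*
$$\|\nabla^m u\|_{\underline L^2(D_r)}\le \frac{C\,r^{\lambda-1}}{(1-r)^m}\Big(\|u\|_{L^2(D_1)}+\|F\|_{L^p(D_1)}+\|G\|_{C^{m-1,1}(D_1)}\Big),$$
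*where $C=C(p,\lambda,M,\tau)$.*

**Theorem B** ([NX, Theorem 1.3]). *Let $\|\nabla\psi\|_{C^\theta}\le M$ and $0<\sigma\le\theta<1$. Let $\mathcal L_\varepsilon u=\sum_{|\alpha|<m}D^\alpha f^\alpha$ in $D_1$, and let $q>d$, $q\ge2$. For $\varepsilon\le r<1$,*
$$\|\nabla^m u\|_{\underline L^2(D_r)}\le \frac{C}{(1-r)^m}\Big(\|u\|_{L^2(D_1)}+\sum_\alpha\|f^\alpha\|_{L^q(D_1)}+\|G\|_{C^{m,\sigma}(D_1)}\Big),$$
*where $C=C(q,\sigma,\theta,M)$.*

**Theorem C** ([NX, Theorem 1.2]). *Let $\Omega$ be a bounded $C^1$ domain, $A\in VMO$ and $2\le p<\infty$. Let $u\in H^m(\Omega)$ solve $\mathcal L_\varepsilon u=\sum_{|\alpha|\le m}D^\alpha f^\alpha$, with Dirichlet data $\dot g$ in the Whitney–Besov space $\dot B_p^{m-1/p}(\partial\Omega)$. Then*
$$\|u\|_{W^{m,p}(\Omega)}\le C\Big(\sum_\alpha\|f^\alpha\|_{L^p(\Omega)}+\|\dot g\|_{\dot B_p^{m-1/p}(\partial\Omega)}\Big),$$
*where $C$ depends on $p$, $\Omega$ and the VMO modulus of $A$.*

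The statements in [NX] omit the factor $(1-r)^{-m}$, which matters only as $r\to1$, and the dependence on $M$ in Theorem A. Both are needed already for the Laplacian. For the first, take $u=\sin(kx_1)\sinh(kx_2)$, $\psi=0$ and $r=1-1/k$. For the second, take $u=x_2-Mx_1$ and $\psi=Mx_1$.

### Previous proofs

For $m=1$ and Hölder coefficients, these estimates are due to Avellaneda and Lin [AL], who used compactness and boundary correctors. The now standard method is that of Armstrong and Smart [ASm], taken to the boundary in [ASh, S2] and presented in [S3]. It has three steps:

1. a convergence rate for the Dirichlet problem;
2. improvement of flatness for the homogenized equation;
3. an iteration that controls both the excess and the slope of the best approximating polynomial.

Zhuge [Z] treated rough domains that are flat above scale $\varepsilon$. Recent work still uses this scheme [IS] or boundary correctors [BFJR].

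For general $m$, the interior estimates are due to Niu, Shen and Xu [NSX]. The only proof of Theorems A–C that I know is that of [NX]. It obtains the rate from flux correctors, smoothed two-scale expansions and Besov regularity in Lipschitz domains. It then runs two separate iterations, based on higher-order Hölder and Schauder theory in $C^1$ and $C^{1,\theta}$ domains.

### What is new

* **Steps 2 and 3 are removed.** By linearity, the approximations at different scales telescope, and Gronwall's inequality finishes the proof (§4). No excess decay or contraction is needed. For the homogenized equation we need no estimates in non-smooth domains.
* **Step 1 is replaced by testing the equation once** (§3). This needs no flux correctors, Meyers estimate, choice of good slices or boundary flattening. One translation handles both the boundary layer and the curvature.
* **One inequality covers all cases.** Proposition 4 holds for an arbitrary open set. It gives Theorems A and B, and also the interior estimate needed for Theorem C.

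Besides basic Sobolev space theory, Theorems A and B use only the classical facts (E1) and (E2) below. Theorem C also uses the same three general tools as [NX], none of which concerns homogenization. No result of [NX] or [NSX] is used.

The ingredients have a history. Oscillating test functions and the div–curl argument are due to Murat and Tartar [MT]. Harmonic approximation by duality appears in [DLSV]. Summing differences of approximations is how Wang [W] proves Schauder estimates. The principle that summable approximation errors give large-scale Lipschitz bounds is from [ASm, ASh], and flatness conditions imposed scale by scale appear in [Z].

## 2. Preliminaries

### The homogenized form

For an array $\eta$, let $\chi_\eta\in H^m(\mathbb T^d)$ be the mean-zero solution, given by Lax–Milgram, of
$$\int_{\mathbb T^d}A^T(\eta+\nabla^m\chi_\eta)\cdot\nabla^m\zeta=0\qquad\text{for all }\zeta\in H^m(\mathbb T^d).\tag{1}$$
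Then $\|\chi_\eta\|_{H^m}\le C|\eta|$. Define
$$\bar A^T\eta=\int_{\mathbb T^d}A^T(\eta+\nabla^m\chi_\eta),\qquad \bar a(u,\varphi)=\int\bar A\nabla^m u\cdot\nabla^m\varphi .$$
Clearly $|\bar A|\le C$. Taking $\zeta=\chi_\eta$ in (1) gives $\bar A\eta\cdot\eta\ge\mu|\eta|^2$.

### Setting

Fix a unit vector $e$. We treat two cases at once.

* *Boundary case:* $\Omega\subset\mathbb R^d$ is any open set, $H=\{x\cdot e>0\}$, and $\mathcal P=\{0\}$.
* *Interior case:* $\Omega=H=\mathbb R^d$, and $\mathcal P$ is the space of polynomials of degree less than $m$.

Define the flatness of $\Omega$ and the size of a function $w$ at scale $r$ by
$$\beta(r)=\frac1r\sup\{|x\cdot e|:x\in B_r\cap(\Omega\triangle H)\},\qquad N_r(w)=r^{-m}\inf_{P\in\mathcal P}\|w-P\|_{\underline L^2(B_r)},$$
with $\sup\emptyset=0$. Then $0\le\beta\le1$, each $N_r$ is a seminorm, and $N_{r/8}\le CN_r$.

For a bounded open set $V$, let $X(V)$ consist of the $w\in H^m(V)$ such that $\zeta w\in H_0^m(\Omega\cap V)$ for every $\zeta\in C_c^\infty(V)$. These are the functions with zero Dirichlet data on $V\cap\partial\Omega$, extended by zero. Put
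$$\|\mathcal L_\varepsilon w\|_{*,V}=\sup\{a_\varepsilon(w,\varphi):\varphi\in H^m_0(\Omega\cap V),\ \|\nabla^m\varphi\|_{L^2}\le1\}.$$
Finally, let $\mathcal S_r$ be the vector space of those $v\in H^m(B_r)$ that vanish outside $H$ and satisfy $\bar a(v,\varphi)=0$ for all $\varphi\in C_c^\infty(H\cap B_r)$.

### Two classical facts

We use the following regularity statements for strongly elliptic systems with constant coefficients [Ni, ADN].

**(E1)** Let $U$ be a bounded smooth domain and $z\in L^2(U)$. If $\Psi\in H_0^m(U)$ satisfies $\bar a(\zeta,\Psi)=\int\zeta\cdot z$ for all $\zeta\in H_0^m(U)$, then $\|\Psi\|_{H^{m+1}(U)}\le C_U\|z\|_{L^2}$.

**(E2)** If $v\in\mathcal S_1$, then $\|\nabla^m v\|_{L^\infty(B_{1/2})}\le C\|v\|_{L^2(B_1)}$.

The Taylor polynomial of degree $m-1$ of such a $v$ at $0$ belongs to $\mathcal P$. Hence (E2) and scaling give
$$N_s(v)\le CN_r(v)\qquad\text{for }v\in\mathcal S_r,\ 0<s\le r.\tag{2}$$

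We include the standard Caccioppoli inequality for completeness.

**Lemma 1.** *If $w\in X(V)$, $V'\subset V$ and $\operatorname{dist}(V',\partial V)\ge s$, then*
$$\sum_{k\le m}s^{k-m}\|\nabla^k w\|_{L^2(V')}\le Cs^{-m}\|w\|_{L^2(V)}+C\|\mathcal L_\varepsilon w\|_{*,V}.$$

*Proof.* Scale to $s=1$. Choose $\zeta\in C_c^\infty(V)$ with $0\le\zeta\le1$, $\zeta=1$ on $V'$ and $\|\zeta\|_{C^m}\le C$. Put $I_k=\|\zeta^k\nabla^kw\|_{L^2(V)}$ and $J=\sum_{k<m}I_k$.

Integration by parts gives $I_k^2\le CI_{k-1}(I_k+I_{k+1})$ for $0<k<m$. By Young's inequality and induction on $k$, we get $I_k\le\delta I_{k+1}+C_\delta I_0$ for every $\delta>0$. Hence $J\le\delta I_m+C_\delta I_0$ for every $\delta>0$.

Testing with $\zeta^{2m}w$ gives
$$\mu I_m^2\le CI_mJ+C\|\mathcal L_\varepsilon w\|_{*,V}(I_m+J).$$
Take $\delta$ small and absorb. ∎

## 3. Approximation at one scale

The next lemma is the only place where homogenization enters.

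**Lemma 2.** *Let $\varepsilon\le1$, and let $u\in H^m(B_3)$ solve $\mathcal L_\varepsilon u=0$ in an open set $O\subset B_3$. For every $\varphi\in C_c^\infty(O)$,*
$$|\bar a(u,\varphi)|\le C\varepsilon\|u\|_{H^m(B_3)}\|\varphi\|_{C^{2m+1}}.$$

*Proof.* Normalize both norms to $1$. Let $\eta$ run over the standard basis of arrays, and put
$$g_\eta=\eta\cdot\nabla^m\varphi,\qquad b_\eta=A^T(\eta+\nabla^m\chi_\eta)-\bar A^T\eta.$$
Test the equation with $\varphi+\varepsilon^m\sum_\eta g_\eta\,\chi_\eta(x/\varepsilon)$. By Leibniz's rule, the $m$-th gradient of this function is $\sum_\eta g_\eta\,(\eta+\nabla^m\chi_\eta)(x/\varepsilon)$, up to an error $O(\varepsilon)$ in $L^2$. Therefore
$$0=\bar a(u,\varphi)+\sum_\eta\int g_\eta\nabla^mu\cdot b_\eta(x/\varepsilon)+O(\varepsilon).$$

For compactly supported $\zeta\in H^m(\mathbb R^d)$ we have $\int_{\mathbb R^d} b_\eta\cdot\nabla^m\zeta=0$, by (1) applied to the periodization of $\zeta$. So in each integral we may replace $g_\eta\nabla^mu$ by
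$$T_\eta=g_\eta\nabla^mu-\nabla^m(g_\eta u).$$
This contains only derivatives of $u$ of order less than $m$, so $\|T_\eta\|_{H^1(\mathbb R^d)}\le C$. The function $b_\eta(x/\varepsilon)$ has mean zero on each period cell. Poincaré's inequality on the cells that meet $B_3$ gives $|\int T_\eta\cdot b_\eta(x/\varepsilon)|\le C\varepsilon$. ∎

To accommodate boundary data, fix a homogeneous polynomial $Q$ of degree $m$, possibly zero, and let $\xi=\nabla^mQ$. Given $w$, put
$$\mathcal R(r)=|B_r|^{-1/2}\|\mathcal L_\varepsilon(w+Q)\|_{*,B_r},\qquad \omega(r)=\beta(r)^{1/2}+(\varepsilon/r)^{1/(2\ell+2)},$$
where $\ell=2m+1+d$.

**Lemma 3.** *If $r\ge\varepsilon$ and $w\in X(B_r)$, there is $v\in\mathcal S_{r/8}$ such that*
$$N_{r/8}(w-v)\le C\omega(r)\big(N_r(w)+|\xi|\big)+C\mathcal R(r).$$

*Proof. Reductions.* Scale to $r=8$. Let $w_1\in H_0^m(\Omega\cap B_8)$ solve $\mathcal L_\varepsilon w_1=\mathcal L_\varepsilon(w+Q)$. Then $\|w_1\|_{H^m}\le C\mathcal R(8)$. Since $\omega\le2$, we may replace $w$ by $w-w_1$ and so assume that $\mathcal L_\varepsilon(w+Q)=0$ in $\Omega\cap B_8$.

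Normalize $N_8(w)+|\xi|=1$, and subtract from $w$ the minimizing element of $\mathcal P$. Lemma 1 gives $\|w\|_{H^m(B_4)}\le C$. Set
$$h=8\beta(8)+\varepsilon^{1/(\ell+1)}.$$
It suffices to find $v\in\mathcal S_1$ with $\|w-v\|_{L^2(B_1)}\le Ch^{1/2}$. If $h>1/4$, take $v=0$. Assume now that $h\le1/4$. By the definition of $\beta$,
$$\Omega\text{ and }H\text{ coincide in }B_8\cap\{|x\cdot e|\ge h\}.\tag{3}$$

*The approximation.* By (3), the translate $\tilde w=w(\cdot-he)$ vanishes in $B_3\setminus H$. Also $\|w-\tilde w\|_{L^2(B_1)}\le Ch$.

Take a smooth domain $U$, fixed up to rotation, with $H\cap B_1\subset U\subset H\cap B_2$. Let $z\in H_0^m(U)$ satisfy $\bar a(z,\cdot)=\bar a(\tilde w,\cdot)$ on $H_0^m(U)$. Then $v=\tilde w-z$ belongs to $\mathcal S_1$. It remains to prove that $\|z\|_{L^2}\le Ch^{1/2}$.

*Duality.* Let $\Psi$ solve the problem in (E1) with this $z$. Then
$$\|z\|_{L^2}^2=\bar a(z,\Psi)=\bar a(\tilde w,\Psi)=\bar a\big(w,\Psi(\cdot+he)\big).\tag{4}$$
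By (E1) and Sobolev extension, $\nabla^m\Psi=\mathbf 1_Ug$ with $\|g\|_{H^1(\mathbb R^d)}\le C\|z\|_{L^2}$.

For $|y|\le1$ we have $\|g(\cdot+y)-g\|_{L^2}\le|y|\,\|g\|_{H^1}$. By the trace inequality, the $L^2$ norm of $g$ on the $|y|$-neighbourhood of $\partial U$ is at most $C|y|^{1/2}\|g\|_{H^1}$. Hence
$$\|\nabla^m\Psi(\cdot+y)-\nabla^m\Psi\|_{L^2(\mathbb R^d)}\le C|y|^{1/2}\|z\|_{L^2}.\tag{5}$$

Now push $\Psi$ into $\Omega$ and smooth it. With $\rho$ a standard mollifier supported in $B_1(2e)$, put
$$\varphi=\int\Psi(\cdot-hy)\rho(y)\,dy.$$
By (3), $\varphi\in C_c^\infty(\Omega\cap B_3)$. Moreover $\|\varphi\|_{C^{2m+1}}\le Ch^{-\ell}\|z\|_{L^2}$.

By (5), replacing $\Psi(\cdot+he)$ by $\varphi$ in (4) costs at most $Ch^{1/2}\|z\|_{L^2}$. Since $\nabla^mQ$ is constant, $\bar a(w,\varphi)=\bar a(w+Q,\varphi)$, and Lemma 2 applies to $w+Q$. We obtain
$$\|z\|_{L^2}\le C(h^{1/2}+\varepsilon h^{-\ell})\le Ch^{1/2},$$
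because $\varepsilon\le h^{\ell+1}$. ∎

## 4. Summing over scales

**Proposition 4.** *Let $w\in X(B_R)$ and $\varepsilon\le r\le R/2$. Put $r_j=8^{-j}R$, and let $k$ be the largest index with $r_k\ge2r$. Then*
$$\|\nabla^mw\|_{\underline L^2(B_r)}\le C\exp\Big(C\sum_{j=0}^k\beta(r_j)^{1/2}\Big)\Big(N_R(w)+|\xi|+\sum_{j=0}^k\mathcal R(r_j)\Big),$$
*where $C$ depends only on $d,n,m,\mu$.*

*Proof.* Call the last bracket $K$. Let $v_0=0$. For $0\le j<k$, let $v_{j+1}\in\mathcal S_{r_{j+1}}$ be given by Lemma 3 at radius $r_j$. Put
$$\Phi_j=N_{r_j}(w)+|\xi|,\qquad \delta_j=N_{r_j}(w-v_j).$$
Thus $\delta_0\le K$ and $\delta_{j+1}\le C\omega(r_j)\Phi_j+C\mathcal R(r_j)$.

The difference $v_j-v_{j-1}$ lies in $\mathcal S_{r_j}$. So (2) gives, for $1\le j\le i\le k$,
$$N_{r_i}(v_j-v_{j-1})\le CN_{r_j}(v_j-v_{j-1})\le C(\delta_j+\delta_{j-1}).$$
On $B_{r_i}$ we have $w=(w-v_i)+\sum_{j=1}^i(v_j-v_{j-1})$. Hence
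$$\Phi_i\le|\xi|+C\sum_{j\le i}\delta_j\le CK+C\sum_{j<i}\omega(r_j)\Phi_j=:Y_i.$$
It follows that $Y_{i+1}\le(1+C\omega(r_i))Y_i$, and therefore
$$\Phi_k\le CK\exp\Big(C\sum_{j<k}\omega(r_j)\Big).$$
Since $r_k\ge\varepsilon$, the geometric sum $\sum_{j<k}(\varepsilon/r_j)^{1/(2\ell+2)}$ is bounded by a constant. Finally $2r\le r_k<16r$, so Lemma 1 gives $\|\nabla^mw\|_{\underline L^2(B_r)}\le C\Phi_k+C\mathcal R(r_k)$. ∎

Suppose that $\beta\le\tau$ with $\tau(0+)=0$, and that $R\le R_0$. Given $\kappa>0$, all but boundedly many $j$ satisfy $C\beta(r_j)^{1/2}\le\kappa\log8$. Hence
$$\exp\Big(C\sum_{j\le k}\beta(r_j)^{1/2}\Big)\le C(\kappa,\tau,R_0)\,(R/r)^\kappa.\tag{6}$$
If $\tau(s)=Ms^\theta$, the sum is bounded, and (6) holds with $\kappa=0$.

## 5. Proofs of the theorems

### Theorems A and B

Normalize the sum of norms on the right-hand side to $1$. Let $\Omega=\{x_d>\psi(x')\}$, and let $e$ be its inner unit normal at $0$. For $|x'|\le s$ we have $|\psi(x')-\nabla\psi(0)\cdot x'|\le s\tau(s)$. Hence $\beta\le\tau$.

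Put $L=M+2$ and $V_r=\{|x'|<r,\ |x_d-\psi(x')|<r\}$. Then
$$D_r=\Omega\cap V_r,\qquad B_{r/L}\subset V_r\subset B_{Lr},\qquad\operatorname{dist}(V_r,\partial V_1)\ge(1-r)/L.$$
Let $w=u-G$, extended by zero to $V_1$. Its traces on $\Delta_1$ vanish, so $w\in X(V_1)$. Since $|\nabla^mG|\le C$, it suffices to estimate $\nabla^mw$.

Take $R=1/L$, so that $N_R(w)\le C$. In $D_1$ we have
$$\mathcal L_\varepsilon(w+Q)=\mathcal L_\varepsilon u-\mathcal L_\varepsilon(G-Q).$$
First let $r\le1/(2L^2)$. We apply Proposition 4 on the ball $B_{Lr}\supset D_r$.

*Theorem A.* Take $Q=0$, and fix $\lambda'$ with $\lambda<\lambda'<\min\{m+1-d/p,1\}$. Since $p>\max\{1,2d/(d+2m)\}$, Sobolev's inequality gives
$$\|\varphi\|_{L^{p'}}\le Cs^{m+d/2-d/p}\|\nabla^m\varphi\|_{L^2}\qquad\text{for }\varphi\in H^m_0(B_s).$$
Thus $\mathcal R(s)\le C(s^{m-d/p}+1)\le Cs^{\lambda'-1}$ for $s\le R$, and $\sum_{j\le k}\mathcal R(r_j)\le Cr^{\lambda'-1}$. Proposition 4 and (6), with $\kappa=\lambda'-\lambda$, give the bound $Cr^{\lambda-1}$.

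*Theorem B.* Choose $Q$ with $\nabla^mQ=\nabla^mG(0)$. The inequalities of Hölder and Poincaré give $\mathcal R(s)\le C(s^{1-d/q}+s^\sigma)$. Thus $\sum_j\mathcal R(r_j)\le C$. Proposition 4 and (6), with $\kappa=0$, give the bound $C$.

Now let $r>1/(2L^2)$. In both theorems the same inequalities give $\|\mathcal L_\varepsilon w\|_{*,V_1}\le C$. Lemma 1 on $V_r\subset V_1$ then gives the bound $C(1-r)^{-m}$. ∎

### Theorem C

We follow the standard real-variable route, as [NX] does. Proposition 4 supplies both homogenization estimates that it requires. The three general tools are as follows.

**(T) Traces** [MMS]. Every $\dot g\in\dot B^{m-1/p}_p(\partial\Omega)$ is the Dirichlet trace of some $G$ with $\|G\|_{W^{m,p}(\Omega)}\le C\|\dot g\|$.

**(V) Small scales** (the local form of the VMO theory in [DK]). Let $2<q<\infty$ and $s\le\min\{\varepsilon,\operatorname{diam}\Omega\}$. If $w\in H_0^m(\Omega)$ solves $\mathcal L_\varepsilon w=0$ in $\Omega\cap B_{2s}(y)$, then
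$$\|\nabla^mw\|_{\underline L^q(B_s(y))}\le C\|\nabla^mw\|_{\underline L^2(B_{2s}(y))}.$$
Periodicity plays no role here. The constant is uniform because the rescaled coefficient $A(sx/\varepsilon)$ has VMO modulus no larger than that of $A$.

**(S) Shen's real-variable theorem** [S1, Theorem 3.1]. Let $T$ be a bounded sublinear operator on $L^2(\mathbb R^d)$, and let $q>2$. Suppose that
$$\|Tf\|_{\underline L^q(B)}\le C_0\|Tf\|_{\underline L^2(5B)}$$
for every ball $B$ and every $f\in L^2$ vanishing on $6B$. Then $T$ is bounded on $L^p$ for $2<p<q$. The bound depends only on $d,p,q,C_0$ and $\|T\|_{L^2\to L^2}$.

By (T), we may assume $\dot g=0$. The case $p=2$ is the energy estimate. For $p>2$, fix $q>p$ and let $T$ send $(f^\alpha)$ to $|\nabla^mu|$. By (S), applied to each component, and Poincaré's inequality, it suffices to prove the following claim.

> If $B=B_R(x_0)$, and $w\in H_0^m(\Omega)$ solves $\mathcal L_\varepsilon w=0$ in $\Omega\cap5B$ with $\|\nabla^mw\|_{\underline L^2(5B)}\le1$, then $\|\nabla^mw\|_{\underline L^q(B)}\le C$.

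If $R>\operatorname{diam}\Omega$, then either $B$ misses $\Omega$ or $\Omega\subset5B$, and in both cases $w=0$ on $B$. Otherwise, if $R\le\varepsilon$, the claim is (V). So assume $\varepsilon<R\le\operatorname{diam}\Omega$.

Write $E(y,s)=\|\nabla^mw\|_{\underline L^2(B_s(y))}$ and $\kappa=1/(2q)$. Let $\varepsilon\le s\le t$ and $B_t(y)\subset5B$. Proposition 4 centred at $y$, with $Q=0$, gives
$$E(y,s)\le CE(y,t)\qquad\text{if }B_t(y)\cap\partial\Omega=\emptyset,\tag{7}$$
$$E(y,s)\le C(t/s)^\kappa E(y,t)\qquad\text{if }y\in\partial\Omega.\tag{8}$$
Both are trivial for $s>t/2$. Otherwise we use (6) and Poincaré's inequality $N_t(w)\le CE(y,t)$. In the boundary case the latter holds because $w$ and its derivatives vanish on a fixed fraction of $B_t(y)$.

For $y\in2B$, let $\delta(y)=\operatorname{dist}(y,\partial\Omega)$ and $t=\min\{R,\max\{\delta(y),\varepsilon\}\}$. Either $t=\varepsilon$ or $t\le\delta(y)$, so (7) gives $E(y,\varepsilon)\le CE(y,t)$.

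If $t=R$, then $E(y,t)\le C$. If $t<R$, choose $y^*\in\partial\Omega$ with $|y-y^*|\le t$. Then (8) gives
$$E(y,t)\le CE(y^*,2t)\le C(R/t)^\kappa E(y^*,2R)\le C(R/t)^\kappa.$$
In both cases $E(y,\varepsilon)^q\le C(1+R/\delta(y))^{1/2}$. By Fubini's theorem and (V),
$$\int_B|\nabla^mw|^q\le\int_{2B}\|\nabla^mw\|^q_{\underline L^q(B_{\varepsilon/2}(y))}\,dy\le C\int_{2B}\Big(1+\frac R{\delta(y)}\Big)^{1/2}dy\le C|B|.$$
The last step uses $|\{y\in2B:\delta(y)<s\}|\le CsR^{d-1}$. This proves the claim and Theorem C. ∎

## 6. The convergence rate in the original proof

Nothing above depends on this section. The proofs in [NX] rest on their Theorem 1.4. For $m=1$ and zero right-hand side, its first assertion is that in every bounded Lipschitz domain
$$\|u_\varepsilon-u_0\|_{L^2(\Omega)}\le C_\nu\,\varepsilon^{1-\nu}\|g\|_{H^1(\partial\Omega)}\qquad(0<\nu<1).\tag{9}$$
Here $u_\varepsilon$ and the homogenized solution $u_0$ both have boundary values $g$. We do not reprove that auxiliary theorem. Its second assertion, for symmetric $A$, is not needed, and its first is false.

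**Proposition 5.** *There is a smooth periodic elliptic system with $d=n=2$ for which (9) fails in $\Omega=(0,1)^2$ whenever $\nu<1/10$.*

*Proof.* Identify the target $\mathbb R^2$ with $\mathbb C$. Put $c_0=\sinh\pi$ and $\phi(t)=t+\frac1{4\pi}\sin2\pi t$. Let
$$A(y)=\begin{pmatrix}1/\phi'(y_1)&ic_0\\ic_0&\phi'(y_1)\end{pmatrix},\qquad A_0=\begin{pmatrix}1&ic_0\\ic_0&1\end{pmatrix}.$$
The off-diagonal entries do not contribute to $\operatorname{Re}(A\xi\cdot\bar\xi)$, so the corresponding real system is elliptic. The functions $\phi(y_1)$ and $y_2$ are solutions, and their mean fluxes are the columns of $A_0$. Hence the homogenized operator is $\mathcal L_0=-\operatorname{div}A_0\nabla$.

Let $\Lambda=2/(1+2i)$, so that $\operatorname{Re}\Lambda=2/5$. With principal branches, define
$$S(x)=(x_1+ie^{-\pi}x_2)^\Lambda-(x_1-ie^{\pi}x_2)^\Lambda .$$
Then $S\in H^1(\Omega)$. It solves $\mathcal L_0S=0$, because $e^{-\pi}$ and $-e^\pi$ are the roots of $s^2+2c_0s=1$. It vanishes on $\{x_2=0\}$, and also on $\{x_1=0\}$ because $\Lambda(i\pi-2\pi)=2\pi i$.

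Since $\phi(t)^\Lambda-t^\Lambda$ is not constant on $(0,1)$, there is $g\in C_c^\infty(0,1)$ with
$$I:=\int_0^1(g\circ\phi^{-1}-g)\,t^{\Lambda-1}dt=\frac1\Lambda\int_0^1g\,(\phi^\Lambda-t^\Lambda)'\,dt\ne0.$$
Let $1/\varepsilon\in\mathbb N$. Prescribe the boundary values $\varepsilon^{1/2}g(x_1/\varepsilon)$ on the bottom side and $0$ on the other sides. Their $H^1(\partial\Omega)$ norm is bounded.

The map $\Phi_\varepsilon(x)=(\varepsilon\phi(x_1/\varepsilon),x_2)$ preserves $\Omega$ and moves points by at most $\varepsilon$. Changing variables gives $u_\varepsilon=v\circ\Phi_\varepsilon$, where $\mathcal L_0v=0$ and $v$ has the same boundary values with $g\circ\phi^{-1}$ in place of $g$. In particular
$$\|u_\varepsilon-v\|_{L^2}\le C\varepsilon\|\nabla v\|_{L^2}\le C\varepsilon.$$

Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$. Then $\zeta S\in H_0^1(\Omega)$, and $\mathcal L_0(\zeta S)$ is bounded. The boundary values of $v-u_0$ are smooth and vanish near the corners. So Green's formula applies, and for small $\varepsilon$ it gives
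$$\int_\Omega(v-u_0)\,\mathcal L_0(\zeta S)=\int_0^1\big[(v-u_0)\,\partial_2S\big](x_1,0)\,dx_1=2i\Lambda(\cosh\pi)\,I\,\varepsilon^{1/2+\Lambda}.$$
Therefore $\|u_\varepsilon-u_0\|_{L^2}\ge c\,\varepsilon^{9/10}-C\varepsilon$ with $c>0$. ∎
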